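# Weak disorder asymptotics for localization lengths of quasi-1D systems at internal band edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak disorder expansion for the lowest Lyapunov exponent of the Anderson model on a strip diverges at the internal band edges. It is proved that there the exponent is of order $w^{4/3}$ in the disorder strength $w$, in contrast with $w^2$ inside the band and $w^{2/3}$ at the edge of a single chain. The leading term is the density of states of a white noise operator times a rational function of the channel velocities. It is computed exactly, at finite width and for all open channels, at every internal edge of a Dirichlet strip and at a large class of edges of a periodic strip.

---

The one-dimensional (1D) Anderson model is localized at every disorder strength $w$. Inside the band, its inverse localization length, the Lyapunov exponent, is of order $w^2$ [1]. At a band edge this expansion diverges. In an energy window of width $w^{4/3}$ it is replaced by the $w^{2/3}$ law of Derrida and Gardner [2,3], which is governed by the white noise operator solved by Frisch, Lloyd and Halperin [4].

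A strip of width $L$ has $L$ subbands, and most of their edges lie inside the spectrum. Away from these *internal band edges* and from certain resonant energies, Schulz-Baldes [5] proved that the smallest exponent satisfies $\gamma_L\approx C(E)w^2$. The coefficient contains Birkhoff averages, which Römer and Schulz-Baldes evaluated numerically [6]. They observed peaks of $\gamma_L$ at the internal edges, where their formula is singular, and left these energies open. They later singled out the same energies as the main gap in their random phase theory [7]. For a two-leg ladder, Xie, Kravtsov and Müller [8] found a sharp minimum of the localization length near such an edge. Recent progress includes sharp bounds in the width for block Anderson models [9] and the exact Lyapunov spectrum for equivalent channels with unitarily invariant white noise [10]. These results do not cover a channel at threshold coupled to open ones. The closest analogue is a flat band crossing a dispersive band, where an exponent $4/3$ is known and Cauchy tails have been traced to Fano resonances [11].

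In this letter, we determine the behavior at the internal edges. The main result is an asymptotic formula for the exponents of all open channels. It contains no Birkhoff averages over frames and needs no incommensurability hypothesis. We first state it, then deduce it from an averaging principle, and finally prove that principle.

The Hamiltonian on $\mathbb Z\times\{1,\dots,L\}$ and its transfer matrices are

$$
H=-\sum_{\langle \mathbf x,\mathbf y\rangle}|\mathbf x\rangle\langle \mathbf y|+w\sum_{\mathbf x} v(\mathbf x)|\mathbf x\rangle\langle \mathbf x|,
\qquad
T(n)=\begin{pmatrix}\Delta_L+wV(n)-E&-1\\1&0\end{pmatrix}.
$$

The $v(\mathbf x)$ are independent and centered, with variance $\sigma^2$ and a common bounded density of compact support. The box distribution of [6] has $\sigma^2=1/12$. The matrix $V(n)$ is the potential in slice $n$, and the transverse hopping $\Delta_L$ has Dirichlet or periodic boundary conditions. In every even dimension we write $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The $T(n)$ are symplectic, with nonnegative Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_L$.

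Let $\varphi_k$ be real orthonormal eigenvectors of $\Delta_L-E$, with eigenvalues $\mu_k$. A mode is *hyperbolic* if $|\mu_k|>2$, *parabolic* if $|\mu_k|=2$, and *elliptic* if $\mu_k=2\cos\eta_k$ with $0<\eta_k<\pi$. An internal band edge $E_0$ has $d\ge1$ parabolic and $N\ge1$ elliptic modes. For Dirichlet conditions $d=1$. For periodic conditions we exclude $E_0\in\{0,\pm2\}$ throughout, and then $d=2$. We call an edge *isotropic* unless the strip is periodic, $L$ is even and $|E_0|<2$. The energy is

$$
E=E_0-\operatorname{sgn}(E_0)\,\lambda\,(\sigma w)^{4/3},\qquad \lambda\in\mathbb R\ \text{fixed}.
$$

The subscripts p and e denote parabolic and elliptic blocks.

The parabolic modes enter through a single number. Let $\mathcal B$ be the Brownian motion on symmetric $d\times d$ matrices with the covariance of $V_{\rm pp}(n)/\sigma$. Let $A_t$ be the fundamental matrix of $x''=(\dot{\mathcal B}-\lambda)x$, acting on $(x,\xi)=(x,x')$. It moves Lagrangian planes $\{\xi=Zx\}$, and $Z$ has a unique stationary law. For independent $Z,Z'$ with this law, set

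$$
\rho(\lambda)=\mathbf E\operatorname{tr}\delta(Z+Z'),
\tag{1}
$$

the mean eigenvalue density of $Z+Z'$ at zero. This is the matrix version of Halperin's expression for the density of states. We show below that $0<\rho(\lambda)<\infty$.

For $d=1$ and $s=\sum_m\varphi_{\rm p}(m)^4$, the stationary density $u$ solves $\frac s2u'+(\lambda+Z^2)u=\mathcal N(\lambda)$, where $\mathcal N$ is the integrated density of states [4]. Differentiating in $\lambda$ and integrating against $u(-Z)$ gives

$$
\rho=\mathcal N',\qquad
\mathcal N(\lambda)=\frac{(s/2)^{1/3}}{\pi^2\,(\mathrm{Ai}^2+\mathrm{Bi}^2)\big(-(2/s)^{1/3}\lambda\big)} .
\tag{2}
$$

The elliptic modes enter through their weighted velocities at $E_0$,

$$
b_k=\frac{2\sin\eta_k}{s_k},\qquad s_k=\frac1d\sum_m\varphi_k(m)^2\sum_{a\ \rm parabolic}\varphi_a(m)^2 .
$$

For periodic conditions $s_k=1/L$. For Dirichlet conditions $s_k=1/(L+1)$, with an extra factor $3/2$ if the transverse wave numbers of mode $k$ and of the parabolic mode add up to $\pi$.

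Split $h(x)=\prod_{k=1}^N(x+b_k)$ into its parts of definite parity, $h=h_N+h_{N-1}$, indexed by degree. Euclid's algorithm

$$
h_{n+1}=c_{N-n}\,x\,h_n+h_{n-1},\qquad n=N-1,\dots,0,\qquad h_{-1}=0,
\tag{3}
$$

defines the Routh coefficients $c_1,\dots,c_N$. They are positive because all roots of $h$ are negative [12]. In particular $c_1=1/\sum_kb_k$.

**Theorem.** *Let $w\to0$ with $L$, $E_0$ and $\lambda$ fixed.*

*(i) Each of the $N$ smallest exponents lies between two positive multiples of $w^{4/3}$. Their sum is $\pi\rho(\lambda)(\sigma w)^{4/3}\big(\sum_kb_k^{-1}+o(1)\big)$.*

*(ii) At an isotropic edge, for $j=1,\dots,N$,*

$$
\gamma_{L+1-j}=\pi\rho(\lambda)\,(\sigma w)^{4/3}\,\big(c_j-c_{j-1}+\dots\pm c_1+o(1)\big).
\tag{4}
$$

*In particular, the inverse localization length is*

$$
\boxed{\;\gamma_L=\frac{\pi\rho(\lambda)+o(1)}{\sum_k b_k}\,(\sigma w)^{4/3}.\;}
\tag{5}
$$

The peak of $\gamma_L$ therefore has the shape of the density of states. For the ladder ($L=2$, Dirichlet) at $E=\pm1$ one has $s=1/2$ and $b_1=4$, so that

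$$
\gamma_2\sim\frac{3^{13/6}\,\Gamma(2/3)^4}{2^{13/3}\,\pi^2}\,(\sigma w)^{4/3}\approx0.183\,(\sigma w)^{4/3}.
$$

With $S_j=\sum_kb_k^j$, formula (4) gives $\gamma_{L-1}/\gamma_L\to(2S_1^3+S_3)/(S_1^3-S_3)$. This exceeds the value $2$ of the equidistant spectrum in [7].

Heuristically, the parabolic modes carry localized states, with density $w^{-2/3}$ per unit length and energy. Coupling to the open channels gives them a width $w^2$. Resonant states thus occur at rate $w^{4/3}$, and each acts on the open channels by a rank one symplectic matrix $1+t\,gg^tJ$. Here $g$ is Gaussian and the detuning $1/t$ is uniformly distributed.

The averaging principle makes this picture precise. For a $d\times d$ matrix $Q$, let $\mathcal C(Q)$ act on both halves of $\mathbb R^{2N}$ by

$$
\mathcal C(Q)_{kk'}=\frac{\mathbf 1\{\eta_k=\eta_{k'}\}}{2\sin\eta_k}\sum_m\varphi_k(m)\varphi_{k'}(m)\sum_{a,a'}Q_{aa'}\varphi_a(m)\varphi_{a'}(m).
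\tag{6}
$$

This matrix is symmetric and commutes with $J$. Put $\mathcal K=\{\mathcal C(Q):Q\ge0,\ \operatorname{tr}Q=1\}$. At an isotropic edge,

$$
\mathcal C(Q)=\operatorname{tr}Q\cdot\operatorname{diag}(b_k^{-1}).
\tag{7}
$$

For Dirichlet conditions this is immediate. For periodic conditions with parabolic wave number $k_0$, the last sum in (6) is $\operatorname{tr}Q/L$ plus a harmonic of wave number $2k_0$. The harmonic contributes only on the pair of modes with wave number $\pi-k_0$. This pair exists and is elliptic exactly at the non-isotropic edges. On it, $\Sigma\in\mathcal K$ has eigenvalues $(1\pm\tau)/b_k$ with $0\le\tau\le1/2$. In all cases, every $\Sigma\in\mathcal K$ is positive definite and has trace $2\sum_kb_k^{-1}$.

Fix $1\le p\le N$. An isotropic frame is a $2N\times p$ matrix $\Phi$ of rank $p$ with $\Phi^tJ\Phi=0$. Call a smooth function $f$ of such frames *admissible* if:

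- $f(\Phi G)=f(\Phi)+\log|\det G|$ for invertible $G$;
- $f$ is invariant under independent rotations of the $N$ mode planes and under all $e^{t\mathcal C(Q)J}$.

Define

$$
\Psi_f(\Phi,g)=\int_0^\infty\big[f(\Phi+t\,gg^tJ\Phi)+f(\Phi-t\,gg^tJ\Phi)-2f(\Phi)\big]\frac{dt}{t^2}.
\tag{8}
$$

This function is homogeneous of degree 2 in $g$. It is also locally Hölder continuous, since the part $t\le\tau$ has Lipschitz constant $O(\tau^C)$ and the rest is $O(\tau^{-1}\log\tau)$.

**Proposition.** *Let $\Gamma_p=\gamma_{L-N+1}+\dots+\gamma_{L-N+p}$ and let $f$ be admissible. As $w\to0$, every limit point of $\Gamma_p/[\rho(\lambda)(\sigma w)^{4/3}]$ lies between the infimum and the supremum of $\mathbf E\,\Psi_f(\Phi,g)$. These are taken over all $\Phi$ and all centered Gaussian $g$ with covariance in $\mathcal K$.*

**Proof of part (i).** Take $f=\frac12\log\det\Phi^t\Phi$, with $\Phi$ an orthonormal frame of a plane $F$. Put $y=\Phi^tJ^tg$ and $e=\Phi y/|y|$, and let $g_\perp$ be the component of $g$ orthogonal to $F$. The matrix $1+t\,gg^tJ$ fixes $F_0=F\ominus e$ and sends $e$ to $e+t|y|g$. The squared volume therefore becomes $(1+t|y|\,e\cdot g)^2+t^2|y|^2|g_\perp|^2$. The integral (8) is the one familiar from Lloyd's model [13], and equals

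$$
\Psi_f(\Phi,g)=\pi\,|y|\,|g_\perp| .
\tag{9}
$$

Since $\Sigma$ commutes with $J$, one has $\mathbf E|y|^2+\mathbf E|g_\perp|^2=\operatorname{tr}\Sigma$. Hence

$$
\mathbf E\Psi_f=\pi\sum_kb_k^{-1}-\frac\pi2\,\mathbf E\big(|g_\perp|-|y|\big)^2 .
$$

The last expectation vanishes for $p=N$. For $p=N-1\geq 1$ it has a positive minimum, by compactness. As $\gamma_L=\Gamma_N-\Gamma_{N-1}$, with $\Gamma_0=0$, the Proposition gives (i). ∎

For part (ii) we construct an $f$ for which $\mathbf E\Psi_f$ is constant. Let $\Sigma=\operatorname{diag}(b_k^{-1})$ and change coordinates by $\Sigma^{1/2}$. Then $g$ becomes a standard Gaussian vector and $J$ is replaced by $\Omega=\Sigma J$. Formula (9) holds for the new Euclidean volume, with $y=\Phi^t\Omega^tg$.

Let $\mu$ be the probability measure proportional to $\delta(\Phi^t\Omega\Phi)\,d\Phi$ on orthonormal $p$-frames. Variations $\Omega\Phi G$ of $\Phi$ show that the constraint is a submersion on its zero set. So $\mu$ has a smooth density on the isotropic planes.

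**Lemma 1.** *The function $f(\Phi)=\int\log|\det(\Phi'^t\Omega\Phi)|\,\mu(d\Phi')$ is admissible. Moreover, $\mathbf E\Psi_f$ equals the constant $G_p=\pi\int\mathbf E\big(|y||g_\perp|\big)\,d\mu$.*

*Proof.* In the original coordinates, $f$ restricted to orthonormal frames is a convolution over $U(N)$ of an integrable function with a smooth density, so it is smooth. Rotations of the mode planes preserve $\Omega$ and $\mu$. By (7) they include $e^{t\mathcal C(Q)J}$. Thus $f$ is admissible.

We next show that $\int\mathbf E\Psi_\phi\,d\mu=0$ for every smooth function $\phi$ of the plane $F$. Put $e'=g_\perp/|g_\perp|$, so that $|y|=|g_\perp||e'^t\Omega e|$. The image of $F$ is $F_\vartheta=F_0\oplus\mathbb R(e\cos\vartheta+e'\sin\vartheta)$, where

$$
\cot\vartheta=\frac{t^{-1}+|y|\,e\cdot g}{|y||g_\perp|}.
$$

Changing variables gives

$$
\mathbf E\Psi_\phi=(2N-p)\,\mathbf E\Big[|e'^t\Omega e|\ \mathrm{p.v.}\!\int_{-\pi/2}^{\pi/2}\frac{\phi(F_\vartheta)-\phi(F)}{\sin^2\vartheta}\,d\vartheta\Big].
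$$

Let $\omega$ be the matrix of $\Omega$ in the frame $(\Phi,e')$. Choosing $\pm e$ as the last column of $\Phi$ amounts to inserting $|\omega_{p,p+1}|^{p-1}\prod_{i<p}\delta(\omega_{i,p+1})$, whose average over $O(p)$ is constant. The total weight on orthonormal $(p+1)$-frames is then proportional to

$$
|\omega_{p,p+1}|^{p}\prod_{i<j,\ (i,j)\ne(p,p+1)}\delta(\omega_{ij}).
$$

This weight is invariant under rotations of the last two columns. So $\phi(F_\vartheta)$ and $\phi(F)$ have equal integrals, as claimed.

With $\tau_t=1+t\,gg^t\Omega$, we have shown that the signed measure $\mathbf E\int_0^\infty(\tau_t\mu+\tau_{-t}\mu-2\mu)\,t^{-2}dt$ vanishes. We may integrate $\phi(\Phi')=\log|\det\Phi'^t\Omega\Phi|$ against it by Fubini's theorem. Indeed, the bracket has density $O(t^2|g|^4)$ when $t|g|^2\le1$, and always $\int|\phi|\,d\tau_t\mu\le C(1+\log\|\tau_t\|)$. Finally,

$$
f(\tau_t\Phi)=\int\log\operatorname{vol}(\tau_{-t}\Phi')\,\mu(d\Phi')+\int\phi\,d\tau_{-t}\mu .
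$$

In $\mathbf E\Psi_f$, the second term contributes zero and the first contributes $G_p$, by (9). ∎

**Lemma 2.** *With $G_0=0$ and $G_{N+1}=G_N$, one has $G_{n+2}-G_n=\pi c_{N-n}$ for $0\le n<N$.*

*Proof.* Put $\varpi(t)=\prod_k(1+t^2/b_k^2)^{-1}$, which is proportional to $1/(h(it)h(-it))$. For $n<N$, the $h_n(it)$ are the orthogonal polynomials of $\varpi$. To check this classical fact, note that $h_N$ and $h_{N-1}$ are the polynomials $\frac12(h(x)\pm h(-x))$. Closing contours in half planes shows that both are orthogonal to all degrees $\le N-2$. Now descend with (3).

Let $m=p+1=2r+\iota$ with $\iota\in\{0,1\}$, and let $\Xi=(\Xi_0,g)$ be a standard Gaussian $2N\times m$ matrix. Consider the characteristic function of $\Xi^t\Omega\Xi$ at an antisymmetric matrix $\Theta$ with nonzero eigenvalues $\pm it_1,\dots,\pm it_r$. It equals $\prod_j\varpi(t_j)$. The Jacobian of these eigenvalues is $\prod_{i<j}(t_i^2-t_j^2)^2\prod_jt_j^{2\iota}$, of degree $2p-2\le2N-2$ in each variable. So the characteristic function is integrable, and $\Xi^t\Omega\Xi$ has a continuous density. The same holds for $\Xi_0^t\Omega\Xi_0$, whose density at $0$ is positive.

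Condition on $|\Xi_0^t\Omega\Xi_0|<\varepsilon$ and let $\varepsilon\to0$; for $p=1$ there is no condition. For $K\ge0$, the substitution $\Xi_0\to\Xi_0(1+K)^{-1/2}$ shows that the conditional mean of $e^{-\operatorname{tr}K\Xi_0^t\Xi_0/2}$ tends to $\det(1+K)^{-N+(p-1)/2}$. Hence $\Xi_0^t\Xi_0$ becomes a nondegenerate Wishart matrix with $2N-p+1$ degrees of freedom. By the coarea formula, the orthonormal polar factor of $\Xi_0$ becomes independent of it, with law $\mu$.

In the limit, $|\Xi_0^t\Omega g|$ is therefore distributed as $\chi_{2N-p+1}\chi_{2N-p}|e'^t\Omega e|$, with independent chi variables. Since $\mathbf E\chi_{n+1}\,\mathbf E\chi_n=n=\mathbf E\chi_n^2$, its mean is $G_p/\pi$.

On the other hand, Fourier inversion shows that its density at $s>0$ is proportional to

$$
s^{p-1}\int e^{is\Theta_{12}}\prod_j\varpi(t_j)\,d\Theta .
\tag{10}
$$

The average of $e^{is\Theta_{12}}$ over an $O(m)$ orbit is a rank two Harish-Chandra integral. Up to a constant it equals

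$$
s^{1-p}\sum_i\frac{\cos(st_i-\iota\pi/2)}{t_i^{\iota}\prod_{j\ne i}(t_i^2-t_j^2)} .
\tag{11}
$$

To verify this, take independent Gaussian vectors $a,a'\in\mathbb R^m$. Then $a^t\Theta a'$ has characteristic function $\prod_j(1+s^2t_j^2)^{-1}$. It is distributed as $\Theta_{12}$ on the orbit times an independent Gamma variable of shape $m-1$. Dividing out the Gamma moments yields the Taylor series of (11).

Insert (11) into (10). By symmetry it suffices to keep the term $i=1$. Heine's formula for the integral over $t_2,\dots,t_r$ produces the orthogonal polynomial of degree $p-1$ in $t_1$. Hence (10) is proportional to $D_{p-1}(s)$, where

$$
D_n=h_n(-\partial_s)\widehat\varpi,\qquad s>0,
$$

and $\widehat\varpi$ is the Fourier transform of $\varpi$.

We have three relations:

- $D_{n+1}=-c_{N-n}D_n'+D_{n-1}$, by (3);
- $D_n(0+)=0$ for $1\le n<N$, by orthogonality;
- $D_N=D_{N-1}$, because $h(\partial_s)\widehat\varpi=0$ for $s>0$.

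It follows that all the integrals $\int_0^\infty D_n\,ds$, $0\le n\le N$, have the same value $I>0$. Thus $G_{n+1}=\pi I^{-1}\int_0^\infty sD_n\,ds$ for $-1\le n\le N$. Multiplying the recursion by $s$ and integrating proves the lemma. ∎

**Proof of part (ii).** By the Proposition and Lemma 1, $\gamma_{L+1-j}/[\rho(\lambda)(\sigma w)^{4/3}]$ tends to $g_j=G_{N+1-j}-G_{N-j}$. Lemma 2 gives $g_0=0$ and $g_j+g_{j-1}=\pi c_j$, which is (4). ∎

It remains to prove the Proposition. We use the perturbed test function method [14]. The test function will be averaged over the future of the parabolic modes, so that individual resonances never have to be followed.

Normalize $\sigma=1$ and write $w=\kappa^3$. We may assume that the parabolic eigenvalue is $+2$, since $\psi(n)\to(-1)^n\psi(n)$ reverses the signs of $\Delta_L$, $V$ and $E$. The first step shows that restarting the frame dynamics costs little. Its Lie algebra argument follows Goldsheid and Margulis [15].

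**Lemma 3.** *Let $\omega$ be a unit $k$-vector representing an isotropic subspace. Then, for all $n$,*

$$
0\le\mathbf E\log\|\Lambda^k(T(n)\cdots T(1))\|-\mathbf E\log\|\Lambda^k(T(n)\cdots T(1))\,\omega\|\le C\log(1/w).
$$

*Proof.* Let $T_v$ be the transfer matrix at $E_0$ with potential $v\in\mathbb R^L$, and put $g_j(v)=T_0^{-j}T_vT_0^{j-1}$. The linear spans of the matrices $\Lambda^k(g_n(v_n)\cdots g_1(v_1))$ increase with $n$. They therefore equal a fixed space $\mathcal A$ for $n\ge n_0$.

The Lie algebra of the left stabilizer of $\mathcal A$ contains the conjugates by $T_0^{-j}$ of all upper shears with diagonal entries, for $j>n_0$. By Cayley–Hamilton, it contains them for all $j\in\mathbb Z$. The algebra that they generate is invariant under $T_0$ and contains $\mathrm{sl}(2)^L$ (take $j=0,1$). It is thus also invariant under $T_0J^{-1}$, the shear by $\Delta_L-E_0$. Conjugate the dilation at a site $m$ by this shear, and take the commutator with the dilation at a neighbor $m'$. This gives the shear linking $m$ and $m'$. Together these elements generate $\mathrm{sp}(2L)$, so $\mathcal A$ is the span of $\Lambda^k\mathrm{Sp}(2L)$.

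Choose a basis of $\mathcal A$ among the $\Lambda^k(T_{v_{n_0}}\cdots T_{v_1})$. It remains a basis for $E$ near $E_0$. For every symplectic $G$ there is an orthogonal symplectic $O$ with $\|\Lambda^k(GO)\omega\|=\|\Lambda^kG\|$. Hence $\Lambda^k(G\,T(n_0)\cdots T(1))\omega$, a polynomial of bounded degree in the potentials, has a coefficient of size at least $cw^C\|\Lambda^kG\|$. Under a bounded density of compact support, the mean logarithm of its norm is at least the logarithm of that coefficient minus a constant (Remez inequality). Take $G=T(n)\cdots T(n_0+1)$. The case $n\le n_0$ is trivial. ∎

We shall use the following symplectic reduction twice. Let $W\subset V_1\oplus V_2$ be isotropic and complementary to $S\oplus V_2$, where $S\subset V_1$ is Lagrangian. Let $C_S$ be the projection onto $V_2$ along $W\oplus S$. On the skew-orthogonal complement $W^\angle$, the map $C_S$ preserves the symplectic form and has kernel $W$. It thus identifies $W^\angle/W$ with $V_2$.

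First we remove the hyperbolic modes, as in [5,16]. Let $V_1$ be their span, $S$ the free contracting subspace, and $W$ the image of the free expanding subspace at time $n$. The expanding eigenvalues are separated in modulus from all others. Hence $W$ stays in an invariant cone of opening $O(w)$. The induced symplectic matrix on $V_2$ is then the compression of $T(n)$, up to an error $O(w^2)$ that depends only on the present and the past.

On the remaining modes we use the canonical coordinates

$$
(x,\xi)=\Big(\kappa\psi_{\rm p}(n),\ \frac{\psi_{\rm p}(n)-\psi_{\rm p}(n-1)}{\kappa}\Big),\qquad
\Big(\sqrt{\sin\eta_k}\,\psi_k(n),\ \frac{\cos\eta_k\,\psi_k(n)-\psi_k(n-1)}{\sqrt{\sin\eta_k}}\Big),
$$

with $\eta_k$ taken at energy $E$. Let $P$ extract $x$, and let $\Pi$ extract $\psi_{\rm e}(n)$. One step then reads

$$
(a(n)\oplus R)\Big[1+\kappa^2J\big(\Pi^tV_{\rm ep}P+P^tV_{\rm pe}\Pi\big)+\kappa^3J\Pi^tV_{\rm ee}\Pi\Big],
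$$

$$
a(n)=\begin{pmatrix}1&\kappa^2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \kappa V_{\rm pp}-\lambda\kappa^2&1\end{pmatrix}.
$$

Here $R$ rotates mode $k$ by $\eta_k$. The errors are $O(\kappa^4)$, $O(\kappa^5)$ and $O(\kappa^6)$ in the parabolic, mixed and elliptic blocks, respectively.

Consider a *block* of $\ell$ steps with $\kappa^2\ell\to M$. Write its product as $(A\oplus R^\ell)Y$, where $A=a(\ell)\cdots a(1)$. Conditionally on the past, and in every $L^m$ norm,

$$
Y=1+\begin{pmatrix}O(\kappa^2)&\kappa J\beta^tJ+O(\kappa^3)\\ \kappa\beta+O(\kappa^3)&\kappa^2\zeta\end{pmatrix},\qquad \zeta=O(1),\quad\mathbf E\zeta=O(\kappa^2),
\tag{12}
$$

where

$$
\beta=\kappa\sum_{n=1}^\ell R^{1-n}J\Pi^tV_{\rm ep}(n)P\,a(n-1)\cdots a(1).
$$

Indeed, each step is an orthogonal matrix plus a centered term $O(\kappa)$ plus $O(\kappa^2)$. All partial products and their inverses therefore have bounded moments. Apart from the stated errors, $Y$ is the endpoint of a martingale. Burkholder's inequality gives $Y-1=O(\kappa)$. Reinserting this into the recursion twice gives first the diagonal blocks of (12), then the mixed ones.

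By the invariance principle for stochastic integrals [17],

$$
(A,\beta)\Rightarrow\Big(A_M,\int_0^Md\mathcal B'(t)\,PA_t\Big),\qquad \mathbf E\big[\mathcal B'(1)\,Q\,\mathcal B'(1)^t\big]=\mathcal C(Q),
\tag{13}
$$

where $\mathcal B'$ is a $2N\times d$ Brownian matrix independent of $\mathcal B$. The covariances follow by averaging $e^{in\eta_k}$ and $e^{in(\eta_k\pm\eta_{k'})}$ over $n$. Only $0<\eta_k<\pi$ is needed here, which is why no incommensurability hypothesis appears.

We next collect the properties of $A_t$. The covariance of $\mathcal B$ is nondegenerate; for $d=2$ this is where $E_0\ne\pm2$ is used. The noise thus spans the lower shears, and two commutators with the drift give the upper shears. By Hörmander's theorem, $A_1$ has a density on $\mathrm{Sp}(2d)$, and its transition densities on the sphere and on Lagrangian planes are smooth. Consequently [18, Part A, Ch. IV], $A_t$ has $d$ positive Lyapunov exponents and a unique stationary law on Lagrangian planes, with smooth density.

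Let $\nu$ be the image of that law under $\xi\to-\xi$. It is stationary for $A_t^{-1}$. Write $\nu_A=A^{-1}\nu$. Taylor expansion gives $\mathbf E\nu_{a(1)}=\nu+O(\kappa^3)$ for the densities, in the supremum norm. Telescoping over a block yields

$$
\mathbf E\nu_A=\nu+O(\kappa).
\tag{14}
$$

**Lemma 4.** *Let $0<q<2$, and let $\sigma_{\min}$ denote the least singular value. Then $\mathbf E\,\sigma_{\min}(A_tX)^{-q}\to0$ as $t\to\infty$, uniformly over all orthonormal $2d\times d$ frames $X$.*

*Proof.* Write $A_t=GA_1$ and condition on $G$. Let $s\ge1$ be its $d$-th singular value, so that the next one is $1/s$. Suppose that $\|A_1\|\le K$ and $|A_tXx|<\tau$ for a unit vector $x$, and that $u=K\tau/s\le1$.

In a singular basis of $G$, the direction of $A_1Xx$ then has $d$ components at most $u$ and one more at most $K\tau s$. Up to a constant, the same holds at some point of a $u/K^2$-net of the unit sphere of $\mathbb R^d$. Each such direction has a bounded density. The event therefore has probability at most

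$$
C(K^2/u)^{d-1}u^d\min(1,K\tau s)\le CK^{2d}\min(\tau/s,\tau^2).
$$

The last bound is trivial for $u>1$. Since $\|A_1\|$ has all moments, optimizing over $K$ gives, for every $\varepsilon>0$,

$$
\mathbf P\big(\sigma_{\min}(A_tX)<\tau\mid G\big)\le C_\varepsilon\min(\tau/s,\tau^2)^{1-\varepsilon}.
$$

As $s\to\infty$ in probability, dominated convergence concludes the proof. ∎

We can now define the test function. A *state* $\mathcal W=(W,\Upsilon)$ consists of $d$ and $p$ vectors spanning a $(d+p)$-dimensional isotropic subspace of $\mathbb R^{2d}\oplus\mathbb R^{2N}$. Normalize $W=(X;z)$ with $X$ orthonormal, so that $|z|$ measures how far $W$ leans into the open channels. For a law $\nu'$ on Lagrangian planes $S\subset\mathbb R^{2d}$, put

$$
U_{\nu'}(\mathcal W)=\int f(C_S\Upsilon)\,\nu'(dS),\qquad U_0(\mathcal W)=\log\frac{\operatorname{vol}(W,\Upsilon)}{\operatorname{vol}W}.
$$

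Let $\theta_S=\min_{|x|=1}\operatorname{dist}(Xx,S)$. A $\tau$-net shows that $\{\theta_S<\tau\}$ has Haar measure at most $C\tau^{1-d}\tau^d=C\tau$. The norm of $C_S$ is at most $C(1+|z|)/\theta_S$. By symplecticity, so is the norm of its inverse on $W^\angle/W$. Thus

$$
|f(C_S\Upsilon)-U_0|\le C\log\frac{2+|z|}{\theta_S}.
\tag{15}
$$

For small $z$, isotropy gives $X^tJX=O(|z|^2)$. We then replace $X$ by a Lagrangian orthonormal frame at distance $O(|z|^2)$ and write

$$
W=(X+JXB;\,z),\qquad \Upsilon=(JXz^tJ\Phi;\,\Phi)\ \bmod W,
\tag{16}
$$

with $B=O(|z|^2)$, $B-B^t=z^tJz$ and $\Phi$ isotropic. For $S=\operatorname{ran}(X+JXZ)$ one finds

$$
C_S\Upsilon=\big(1+z(Z-B)^{-1}z^tJ\big)\Phi,\qquad |f(C_S\Upsilon)-f(\Phi)|\le C\log\big(1+|z|^2/\theta_S\big).
\tag{17}
$$

By (15) and (17), $f(C_S\Upsilon)$ differs from a constant by $O(|z|^q)$ in $L^1(dS)$, for all $z$ and all $0<q<2$. With (14), this gives

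$$
\mathbf E\,U_{\nu_A}(\mathcal W)=U_\nu(\mathcal W)+O(\kappa|z|^q).
\tag{18}
$$

Suppose that $\nu'$ has a $C^1$ density. Let $n(\varepsilon,e)\,d\varepsilon\,de$ be the intensity of the pairs (eigenvalue, eigenline) of $Z$. Haar measure is proportional to $\det(1+Z^2)^{-(d+1)/2}dZ$, and for $d=2$ one has $dZ\propto|\varepsilon_1-\varepsilon_2|\,d\varepsilon_1d\varepsilon_2\,de$. Hence $n$ is bounded and Lipschitz in $\varepsilon$ for $|\varepsilon|\le1$. Put

$$
m_{\nu'}(de)=n(0,e)\,de,\qquad \mathsf D_{\nu'}=\mathrm{p.v.}\!\int ee^t\,n(\varepsilon,e)\,\frac{d\varepsilon}{\varepsilon}\,de .
$$

Both are bounded linear functions of the $C^1$ density, and both depend continuously on $X$.

**Lemma 5.** *There is $\alpha\in(0,1]$ such that, for small $r$, $|z|\le r$, $|B|\le r^2$ and $\Phi$ in a compact set,*

$$
U_{\nu'}=f(\Phi)+f'(\Phi)\big[z\mathsf D_{\nu'}z^tJ\Phi\big]+\int\Psi_f(\Phi,ze)\,m_{\nu'}(de)+O\big(\|\nu'\|_{C^1}r^{2+\alpha}\big).
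$$

*Proof.* Shifting $Z$ by the symmetric part of $B$ changes the density by $O(r^2)$. By (17), it changes $U_{\nu'}$ by $O(r^3)$. We may thus take $B=\frac12z^tJz$. Then $f(C_S\Upsilon)-f(\Phi)=F(K)$, where

$$
F(K)=f\big((1-KJ/2)^{-1}(1+KJ/2)\Phi\big)-f(\Phi),\qquad K=zZ^{-1}z^t=\sum_iK_i,
$$

and $K_i=ze_ie_i^tz^t/\varepsilon_i$. Note that $(K_iJ)^2=0$.

For $d=2$ we first replace $F(K)$ by $F(K_1)+F(K_2)$. Order $|\varepsilon_1|\le|\varepsilon_2|$ and take $c>0$ small. The set where $|\varepsilon_2|\le r^{3/4}$ or $|\varepsilon_1|\le r^{2+c}$ has measure $O(r^{2+c})$. All three functions have bounded moments of every order, by their logarithmic bounds. Hölder's inequality shows that this set contributes $O(r^{2+c/2})$.

Off this set, $|K_1|\le r^{-c}$ and $|K_2|\le r^{5/4}$. The mixed derivative of $F(sK_1+tK_2)$ on $[0,1]^2$ is then $O(r^{-Cc}|K_1||K_2|)$. Its integral over $Z$ is $O(r^{13/4-Cc}|\log r|)$, which justifies the replacement.

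It remains to integrate $F(gg^t/\varepsilon)$, with $g=ze$, against $n(\varepsilon,e)$. The part linear in $1/\varepsilon$ gives the term with $\mathsf D_{\nu'}$. The remainder is $O(\min(|g|^4/\varepsilon^2,|g|^2/|\varepsilon|))$. In it, $n(\varepsilon,e)$ may be replaced by $n(0,e)$ at a cost $O(r^4|\log r|)$. Its principal value integral over $\varepsilon=1/t$ is exactly (8). ∎

The measure $m_\nu$ is related to $\rho$ as follows. Let $h\ge0$ be an even function on $\operatorname{ran}X$, homogeneous of degree 2. Then

$$
\int h(Xe)\,m_{\nu'}(de)=\lim_{\tau\to\infty}\frac\tau2\,\nu'\big\{h(Xe_1)>\tau|\varepsilon_1|\big\}.
$$

If $A$ is symplectic and $AX=X'G$ with $X'$ orthonormal, then $A$ transforms $Z^{-1}$ into $GZ^{-1}G^t$ plus a constant. The integral is therefore unchanged when $\nu'$, the plane and $h$ are all transported by $A$.

Put $\varrho(X)=\int|PXe|^2m_\nu(de)$, a continuous function of the plane. Shearing a plane $\{\xi=Z_1x\}$ to $\{\xi=0\}$ shows that $\varrho$ is the eigenvalue density of $Z_1+Z'$ at zero. Its stationary mean is thus (1), which is finite. It is also positive. Indeed, the Riccati diffusion is elliptic, so its stationary density is positive on an open dense set, and two points of that set add up to a matrix with a simple zero eigenvalue.

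The measures $\nu_{A_t}$ form a martingale. Hence $\mathbf E\,m_{\nu_{A_M}}=m_\nu$, and by covariance and unique ergodicity,

$$
\mathbf E\int m_{\nu_{A_M}}(de)\int_0^M|PA_tXe|^2dt=\int_0^M\mathbf E\varrho(A_tX)\,dt=M\big(\rho(\lambda)+o(1)\big)
\tag{19}
$$

as $M\to\infty$, uniformly in $X$.

**Proof of the Proposition.** Decrease $\alpha$ so that it is also a Hölder exponent of $\Psi_f$. We choose constants in the order $a,q,M_0,M,\epsilon$, and then let $\kappa\to0$. Here $M=jM_0$, and each block consists of $j$ equal sub-blocks.

Call a block *good* if $\|A\|$, $|\beta|$, $|\zeta|$ and the random constants in (12) are at most $\kappa^{-\epsilon}$, both for the block and for its sub-blocks. The complement has probability $O(\kappa^m)$ for every $m$. It may be inserted or removed in the expectations below.

We first need a rough estimate. There is $a\in(0,1/4]$ such that, on a good block,

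$$
|U_{\nu_A}(Y\mathcal W)-U_{\nu_A}(\mathcal W)|\le\kappa^{a/3}\qquad\text{if }|z|\le\kappa^{-a}.
\tag{20}
$$

Indeed, $\|\nu_A\|_{C^1}=O(\kappa^{-C\epsilon})$. Where $\theta_S\ge\kappa^a$, the integrand changes by $O(\kappa^{1-Ca-C\epsilon})$. The remaining $S$ contribute $O(\kappa^{a/2-C\epsilon}|\log\kappa|)$, by (15) and Cauchy–Schwarz. We fix $q\in(2-a\alpha/24,\,2)$.

Next we control $z$. Over a good sub-block starting from $|z|\le\kappa^{-1/2}$, the matrix $Y$ changes $X$ by $O(\kappa^{1/2-C\epsilon})$. The new value $z_+$ therefore satisfies

$$
|z_+|\le2\,\sigma_{\min}(AX)^{-1}\big(2|z|+\|Y-1\|\big).
$$

By Lemma 4 and (13), a large $M_0$ gives $\mathbf E[|z_+|^q;\text{good}]\le\frac12|z|^q+C\kappa^q$. This can be iterated through a good block that starts from $|z|\le\kappa^{-a}$.

Start from a fixed state with $z=0$. Restart from that state, rescaled to preserve volumes, after every block that is not good or that ends with $|z|>\kappa^{-a}$. At the beginning of every block,

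$$
\mathbf E|z|^q\le C\kappa^q,\qquad\text{with $C$ independent of $M$.}
\tag{21}
$$

By Markov's inequality, restarts have probability $O(\kappa^{q(1+a)})$, and $q(1+a)>2$.

Apply Lemma 3 with $k=L-N$ and $k=L-N+p$. Each restart changes the expected final logarithmic volumes by $O(|\log\kappa|)$. Hence $\ell\,\Gamma_p$ equals the long-time mean increment of $U_0$ per block, up to $o(\kappa^2)$. By (15), $U_\nu-U_0=O(|\log\kappa|)$ at the beginning of each block and at the end of each good one. So we may use the increments of $U_\nu$ over good blocks instead.

Since $f$ is invariant under $R$, the value of $U_\nu$ after a block is $U_{\nu_A}(Y\mathcal W)$. With (18) and (21), we obtain

$$
\ell\,\Gamma_p=\big\langle U_{\nu_A}(Y\mathcal W)-U_{\nu_A}(\mathcal W)\big\rangle+o(\kappa^2).
\tag{22}
$$

The bracket denotes expectation on the good event, followed by a limiting average over blocks. By (20) and (21), states with $|z|>\kappa^{a/12}$ contribute $O(\kappa^{a/3+q(1-a/12)})=o(\kappa^2)$.

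For the other states use (16), with $\Phi$ orthonormal, and put $r=|z|+\kappa$. In the error terms we suppress factors $\kappa^{-C\epsilon}$. By (12), the state $Y\mathcal W$ has the form (16) with the same $X$, with $B'=O(r^2)$, and with

$$
\begin{aligned}
z'&=z+\kappa\beta X+O(\kappa r^2),\\
\Phi'&=\Phi+\kappa^2\zeta\Phi+\kappa\beta JXz^tJ\Phi-\kappa(z+\kappa\beta X)X^tJ\beta^tJ\Phi+O(\kappa r^2).
\end{aligned}
$$

Extend $f$ smoothly off the isotropic frames and apply Lemma 5 to both states. The difference in (22) becomes

$$
\begin{aligned}
&\int\big[\Psi_f(\Phi,ze+\kappa\beta Xe)-\Psi_f(\Phi,ze)\big]\,m_{\nu_A}(de)\\
&\quad+\kappa^2f'(\Phi)[\zeta\Phi]+\kappa\,\mathsf b(z,\beta)+\kappa^2f'(\Phi)\big[\beta\mathsf D'\beta^tJ\Phi\big]+O(r^{2+\alpha}).
\end{aligned}
\tag{23}
$$

Here $\mathsf D'=X\mathsf D_{\nu_A}X^t-XX^tJ$, and $\mathsf b$ is bilinear with coefficients depending on $A,X,\Phi$. These coefficients and $m_{\nu_A}$ are continuous and polynomially bounded in $A$. Expectations can therefore be evaluated by (13), uniformly in $X$ and $\Phi$.

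Each term in the second line of (23) has average $o(\kappa^2)$:

- For the first term, $\mathbf E\zeta\to0$.
- In the limit, $\beta$ is centered given $\mathcal B$. The second term thus has conditional mean $o(\kappa)|z|$, and (21) applies.
- Given $\mathcal B$, the limiting mean of $\beta\mathsf D'\beta^t$ has the form $\mathcal C(Q)$. Admissibility gives $f'(\Phi)[\mathcal C(Q)J\Phi]=0$.
- The remainder is at most $\kappa^{a\alpha/24}r^q$, and $q+a\alpha/24>2$.

For the first line of (23), Hölder continuity and homogeneity give

$$
|\Psi_f(\Phi,g+g')-\Psi_f(\Phi,g)-\Psi_f(\Phi,g')|\le C\big(|g|^\alpha|g'|^{2-\alpha}+|g|^{2-\alpha}|g'|^\alpha\big).
$$

In the limit (13), the measure $m_{\nu_A}$ has bounded mean mass, and $\mathbf E\int|\beta Xe|^2m_{\nu_A}(de)=O(M)$ by (19). Hölder's inequality and (21) show that setting $z=0$ in the first line costs $O(\kappa^2M^{1-\alpha/2})$. The constant does not depend on $M$.

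What remains is $\kappa^2\,\mathbf E\int\Psi_f(\Phi,\beta Xe)\,m_{\nu_A}(de)$. In the limit and given $\mathcal B$, the vector $\beta Xe$ is centered Gaussian. Its covariance is $\int_0^M|PA_tXe|^2dt$ times an element of $\mathcal K$. By homogeneity and (19), the limiting expectation lies between $M(\rho(\lambda)+o(1))$ times the infimum and the supremum in the Proposition. Since $\ell\sim M\kappa^{-2}$ and $\kappa^4=w^{4/3}$, letting $\kappa\to0$ and then $M\to\infty$ in (22) completes the proof. ∎

In summary, the singularities of the perturbative formula of [5,6] at the internal band edges are replaced by peaks of height $w^{4/3}$ on the energy scale $w^{4/3}$. For Dirichlet strips, (2)–(5) give these peaks in closed form. For periodic strips, $\rho$ is given by (1), which we have not reduced to special functions. At the non-isotropic edges we have determined the order of each open-channel exponent and their exact sum, but not the individual constants. The periodic energies $E_0\in\{0,\pm2\}$ and uniformity in $L$ are not treated.
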